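\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[text={33pc,605pt},centering]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\xrightharpoonup{*}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

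\begin{document}

\title[A sharp condition for convergence to equilibrium]
{The exchange-driven growth model:\\ a sharp condition for convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34A35; Secondary: 37B25, 82C05, 82C26}
\keywords{convergence to equilibrium, exchange-driven growth, entropy method, detailed balance, condensation}

\begin{abstract}
Under detailed balance, the exchange-driven growth model has an equilibrium for each mass density up to a critical value $\varrho_c$. Solutions are expected to converge strongly below $\varrho_c$ and to lose exactly the excess mass above it. This was known for regular kernels of sublinear growth. Here it is proven for kernels of up to linear growth, with no regularity assumption, under the one-sided condition
$K(k,l-1)\leq C\bigl(l\,K(k,0)+k\,K(1,l-1)\bigr)$.

The condition is optimal: the statement becomes false if the factors $k$ and $l$ are replaced by any superlinear function. Moreover, there is an explicit bounded and regular kernel with detailed balance for which solutions of arbitrarily small mass lose almost all of it to infinity.

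The convergence proof rests on a relative entropy which is tested only against nondecreasing sequences and whose growth is controlled by the free energy dissipation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}

In exchange-driven growth~\cite{BNK03}, a cluster of size $k\geq1$ hands one monomer to a cluster of size $l\geq 0$ at rate $K(k,l)$, where size $0$ stands for empty volume. With the one-way fluxes
\[
 j_{k,l}[c]=K(k,l-1)\,c_k\,c_{l-1}\qquad\text{for }k,l\geq1\ ,
\]
the concentrations $(c_k)_{k\geq0}$ evolve by
\begin{equation}\label{e:EDG}
 \dot c_k=J_{k-1}-J_k\ ,\qquad
 J_{k-1}=\sum_{l\geq1}\bigl(j_{l,k}-j_{k,l}\bigr)=A_{k-1}c_{k-1}-B_kc_k\ ,\qquad J_{-1}=0\ .
\end{equation}
Here $A_k=\sum_{l\geq1}K(l,k)c_l$ and $B_k=\sum_{l\geq0}K(k,l)c_l$ are the birth and death rates, and $B_0=0$. The number of clusters and the mass are conserved, so the state space is
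\[
 \cP^\varrho=\Bigl\{c:\ c_k\geq0,\ \sum_{k\geq0}c_k=1,\ \sum_{k\geq1}kc_k=\varrho\Bigr\}\ .
\]
It is a subset of the Banach space $\cX$ with norm $\|c\|=\sum_k(1+k)|c_k|$. On $\cB^\varrho=\bigcup_{\varrho'\leq\varrho}\cP^{\varrho'}$, weak$^*$ convergence is convergence of every component, and $\cB^\varrho$ is weak$^*$ compact. A weak$^*$ convergent sequence converges strongly if and only if its masses converge to the mass of the limit~\cite{BCP86}.

The well-posedness theory is due to Esent\"urk~\cite{E18} and Schlichting~\cite{S20}. The longtime behavior under detailed balance was determined in~\cite{S20} for a class of sublinear kernels, and independently by Esent\"urk and Vel\'azquez~\cite{EV21} for separable kernels. Both works build on the theory of the Becker--D\"oring equations~\cite{BCP86,BC88,Sl89}. The case of linear growth is listed as open in~\cite[Section~1.4]{S20}. Among more recent works on related models, \cite{SZ26} proves stability of equilibria for bounded kernels on $\mathbb Z$, and \cite{Sc26} treats the two-component Becker--D\"oring system by logarithmic Sobolev inequalities, which also relaxes the assumptions for the one-component system.

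The present work settles the linear case. It also shows that detailed balance and a growth bound alone do not determine the longtime limit, and it identifies the missing condition.

\subsection{Main results: Convergence to equilibrium and its failure}

Let
\[
 q_k=\frac{K(k,0)}{K(1,k-1)}\ ,\qquad Q_0=1\ ,\qquad Q_k=\prod_{i=1}^kq_i^{-1}\ ,\qquad
 \phi_c^{-1}=\limsup_{k\to\infty}Q_k^{1/k}\ .
\]

\begin{ass}[Standing assumption]\label{ass}
It holds $\phi_c\in(0,\infty]$, and for all $k,l\geq1$
\begin{gather}
 0<K(k,l-1)\leq C_K\,k\,l\ ,\tag{K$_1$}\label{K1}\\
 q_k^{-1}K(k,l-1)=q_l^{-1}K(l,k-1)\ .\tag{DBC}\label{DBC}
\end{gather}
\end{ass}

The identity \eqref{DBC} is the detailed balance condition, called (BDA) in~\cite{S20}. The equilibria are $\omega_k(\phi)=Z(\phi)^{-1}\phi^kQ_k$ with $Z(\phi)=\sum_k\phi^kQ_k$. Their mass $\phi\,\partial_\phi\log Z$ is continuous and strictly increasing on $[0,\phi_c)$, and its supremum is the critical density $\varrho_c\in(0,\infty]$. If $\varrho_c<\infty$, then $Z$ grows at most like $\phi^{\varrho_c}$. Hence $\phi_c<\infty$ in this case, and $\omega(\phi_c)$ exists and has mass $\varrho_c$. The states $\omega(\phi)$ of finite mass are therefore labeled by their mass and denoted by $\omega^\varrho$, with $\varrho\leq\varrho_c$ finite.

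The free energy and its dissipation are
\[
 \cF[c]=\sum_{k\geq0}c_k\log\frac{c_k}{Q_k}\ ,\qquad
 \cD[c]=\frac12\sum_{k,l\geq1}\bigl(j_{k,l}-j_{l,k}\bigr)\log\frac{j_{k,l}}{j_{l,k}}\ .
\]

\begin{defn}[Solution]
A \emph{solution} of mass $\varrho>0$ is a map $c:[0,\infty)\to\cP^\varrho$ with continuous components which satisfies \eqref{e:EDG} in integrated form. It is \emph{dissipative} if $\cF[c(0)]<\infty$ and
\begin{equation}\label{e:FED}
 \cF[c(t)]+\int_s^t\cD[c(u)]\dd u\leq\cF[c(s)]\qquad\text{for }0\leq s\leq t\ .
\end{equation}
\end{defn}

Under \eqref{K1}, every initial datum in $\cP^\varrho$ has a solution~\cite[Theorem~1.3]{S20}. Uniqueness is not needed below. The inequality \eqref{e:FED} is discussed in Proposition~\ref{p:FED}; in particular, it holds for all solutions of finite free energy if $\inf_kq_k>0$.

Besides positivity and \eqref{DBC}, the convergence result~\cite[Theorem~1.7]{S20} assumes:
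\begin{itemize}
 \item[(K$_c$)] $q_k\to\phi_c\in(0,\infty)$;
 \item[(K$_2$)] $|K(l,k)-K(l,k-1)|\leq Cl$ and $|K(l+1,k-1)-K(l,k-1)|\leq Ck$;
 \item[(K$_3$)] $K(l,k)/K(l,k-1)\to1$ and $K(k,l-1)/K(k-1,l-1)\to1$ as $k\to\infty$, uniformly in $l$;
 \item[(K$_4$)] $C^{-1}a_{l-1}\leq K(k,l-1)\leq Cd_ka_{l-1}$ and $C^{-1}b_k\leq K(k,l-1)\leq Cb_kl$ for increasing sublinear sequences $a,b,d$.
\end{itemize}
These are replaced here by the \emph{domination condition}
\begin{equation}\label{Kd}
 K(k,l-1)\leq C_*\bigl(l\,K(k,0)+k\,K(1,l-1)\bigr)\qquad\text{for }k,l\geq1\ .\tag{K$_*$}
\end{equation}
It bounds each exchange rate by the rate at which the donor emits into empty volume and the rate at which the acceptor absorbs monomers. Either half of (K$_4$) implies \eqref{Kd}, even if the sequences are allowed to grow linearly.

\begin{thm}[Convergence to equilibrium]\label{t:main}
Suppose Assumption~\ref{ass} and \eqref{Kd} hold, and let $c$ be a dissipative solution of mass $\varrho>0$.
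\begin{enumerate}
 \item If $\varrho<\varrho_c$, then $c(t)\to\omega^\varrho$ strongly in $\cX$. If moreover $\inf_kq_k>0$ or $\liminf_kQ_k^{1/k}>0$, then $\cF[c(t)]\to\cF[\omega^\varrho]$.
 \item If $\varrho\geq\varrho_c$, then $\omega^{\varrho_c}$ is a weak$^*$ limit point of $c(t)$ as $t\to\infty$. If moreover $\lim_kQ_k^{1/k}$ exists, then
 \[
  c(t)\weakto\omega^{\varrho_c}\qquad\text{and}\qquad
  \cF[c(t)]\to\cF[\omega^{\varrho_c}]+(\varrho-\varrho_c)\log\phi_c\ ,
 \]
 and the convergence is strong exactly if $\varrho=\varrho_c$.
\end{enumerate}
\end{thm}

Under (K$_c$), the free energy is finite on $\cP^\varrho$, the limit of $Q_k^{1/k}$ exists, and $\inf_kq_k>0$. Thus Proposition~\ref{p:FED} yields the following extension of~\cite[Theorem~1.7]{S20}.

\begin{cor}
Suppose \eqref{K1}, \eqref{DBC}, \eqref{Kd} and \textup{(K$_c$)} hold. Then every solution of mass $\varrho$ converges to $\omega^{\min\{\varrho,\varrho_c\}}$, strongly if $\varrho\leq\varrho_c$ and weakly$^*$ otherwise, and the free energy has the limit stated in Theorem~\ref{t:main}.
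\end{cor}

\begin{ex}
Given \eqref{K1}, condition \eqref{Kd} holds for all separable kernels $K(k,l)=b_ka_l$, such as the kernel $k(l+d)$ of the inclusion process. It also holds whenever $\inf_kK(k,0)/k>0$ or $\inf_lK(1,l-1)/l>0$. No monotonicity or continuity of the rates is involved.
\end{ex}

Without \eqref{Kd}, but under Assumption~\ref{ass} and (K$_c$), every solution still converges weakly$^*$ to some equilibrium $\omega^{\varrho_\infty}$ (Proposition~\ref{p:weak}). However, $\varrho_\infty$ can be far below $\min\{\varrho,\varrho_c\}$.

\begin{thm}[Loss of subcritical mass]\label{t:loss}
\leavevmode
\begin{enumerate}
 \item For $\alpha>2$, the bounded kernel
 \begin{equation}\label{e:Kalpha}
  K(k,l)=\biggl(\frac{(k+1)(l+1)}{(k+l+1)^2}\biggr)^{\alpha}
 \end{equation}
 satisfies Assumption~\ref{ass}, \textup{(K$_c$)}, \textup{(K$_2$)} and \textup{(K$_3$)}. For all $\varrho,\eta>0$ and all sufficiently large $x\in\N$, the solution starting from $(1-\frac\varrho x)\delta_0+\frac\varrho x\delta_x\in\cP^\varrho$ has $\varrho_\infty\leq\eta$.
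 \item Let $\Psi:\N\to[1,\infty)$ tend to infinity. There is a kernel satisfying Assumption~\ref{ass}, \textup{(K$_c$)} and
 \begin{equation}\label{e:KPsi}
  K(k,l-1)\leq\min\bigl\{l\,\Psi(l)\,K(k,0)\,,\ k\,\Psi(k)\,K(1,l-1)\bigr\}
 \end{equation}
 with the following property. For all $\varrho,\eta>0$, there is an initial datum in $\cP^\varrho$ all of whose solutions have $\varrho_\infty\leq\eta$.
\end{enumerate}
\end{thm}

Since $\varrho_c>0$ for these kernels, convergence to $\omega^\varrho$ fails for subcritical mass. By (1), the assumption (K$_4$) cannot simply be deleted from~\cite[Theorem~1.7]{S20}. By (2), the linear factors in \eqref{Kd} cannot be enlarged by any divergent factor, even if the sum is replaced by a minimum. In both examples, the large clusters coarsen among themselves faster than they evaporate.

\subsection{Open questions}

Condition \eqref{Kd} is optimal as a growth condition, but it is not claimed to be necessary for each individual kernel. For instance, \eqref{e:Kalpha} satisfies \eqref{Kd} for $0\leq\alpha\leq1$, and the range $1<\alpha\leq2$ is not decided here. For $\varrho\geq\varrho_c$, full convergence is obtained only if $Q_k^{1/k}$ converges, which is the usual hypothesis for weak$^*$ continuity of the relative entropy~\cite{BCP86}. Whether it can be removed is left open. The case $\phi_c=0$ is not treated, nor are data of infinite free energy, which exist only if $\liminf_kQ_k^{1/k}=0$.

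\subsection*{Outline}

Section~\ref{s:basic} collects properties of solutions and proves \eqref{e:FED}. Section~\ref{s:conv} contains the proof of Theorem~\ref{t:main}, whose main step is the compactness argument of Subsection~\ref{s:compact}. Theorem~\ref{t:loss} is proven in Section~\ref{s:loss}.

\section{Basic properties of solutions}\label{s:basic}

Throughout Sections~\ref{s:basic} and~\ref{s:conv}, Assumption~\ref{ass} is in force.

\subsection{Weak formulation and positivity}

Since its mass is constant, a solution is continuous with values in $\cX$. By \eqref{K1}, the map $t\mapsto(j_{k,l})_{k,l}$ is then continuous in $\ell^1(\N^2)$, and
\begin{equation}\label{e:activity}
 \sum_{k\geq0}A_kc_k=\sum_{k\geq1}B_kc_k=\sum_{k,l\geq1}j_{k,l}\leq C_K\varrho(1+\varrho)\ .
\end{equation}
In particular, $c$ is globally Lipschitz in $\ell^1(\N_0)$. The tail $\sum_{i\geq k}c_i=1-\sum_{i<k}c_i$ has derivative $J_{k-1}$. Hence, for any sequence $g$ with bounded increments $\Delta g_k=g_k-g_{k-1}$, the function $\sum_kg_kc_k$ is of class $C^1$ with
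\begin{equation}\label{e:weak}
 \frac{\mathrm d}{\mathrm dt}\sum_{k\geq0}g_kc_k=\sum_{k\geq1}\Delta g_k\,J_{k-1}
 =\sum_{k,l\geq1}j_{l,k}\bigl(\Delta g_k-\Delta g_l\bigr)\ .
\end{equation}
The rates $A_k$ and $B_{k+1}$ are positive because $\varrho>0$, and
\[
 \dot c_k\geq A_{k-1}c_{k-1}+B_{k+1}c_{k+1}-C(k+1)c_k\ .
\]
So positivity persists and spreads to neighboring sizes, which gives $c_k(t)>0$ for all $k$ and all $t>0$. For a positive state, \eqref{DBC} implies
\begin{equation}\label{e:r}
 \frac{j_{k,l}}{j_{l,k}}=\frac{r_k}{r_l}\qquad\text{with}\qquad r_k=\frac{q_k\,c_k}{c_{k-1}}\ .
\end{equation}
Note that $r_1=c_1/c_0$, and that $r_k\equiv\phi$ for the equilibrium $\omega(\phi)$.

\subsection{The free energy dissipation relation}

For $x\in[0,1]$ and $\eps>0$, it holds $x|\log x|\leq\eps kx+e^{-\eps k/2}$, as is seen by comparing $x$ with $e^{-\eps k}$. Consequently, $\cS[c]=\sum_kc_k\log c_k$ converges absolutely and is weak$^*$ continuous on bounded sets of such sequences, see also~\cite[Lemma~4.2]{BCP86}. Since $\phi_c>0$, it holds $\log Q_k\leq Ck$. Thus $\cF$ is bounded below on $\cB^\varrho$ and strongly lower semicontinuous. If $\liminf_kQ_k^{1/k}>0$, then $|\log Q_k|\leq Ck$, and $\cF$ is finite and strongly continuous.

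\begin{prop}[Dissipative solutions]\label{p:FED}
Let $\bar c\in\cP^\varrho$ with $\varrho>0$ and $\cF[\bar c]<\infty$.
\begin{enumerate}
 \item If $\inf_kq_k>0$, then every solution starting from $\bar c$ is dissipative.
 \item In general, some solution starting from $\bar c$ satisfies \eqref{e:FED} for $s=0$. It is dissipative if $\liminf_kQ_k^{1/k}>0$.
\end{enumerate}
\end{prop}

The proof of the strong convergence in Theorem~\ref{t:main}\,(1) uses \eqref{e:FED} only for $s=0$. So it applies to the solution from (2) without any further condition on $(q_k)$.

\begin{proof}
(1) For $G>0$, let
\[
 \Phi_G(x)=\int_0^x\max\{1+\log y,-G\}\dd y\ ,\qquad
 \cF_G[c]=\sum_{k\geq0}\Phi_G(c_k)+\sum_{k\geq1}c_k\sum_{i=1}^k\min\{\log q_i,G\}\ .
\]
As $G\to\infty$, it holds $\cF_G[c]\to\cF[c]$, by dominated convergence in the first sum and monotone convergence in the second. Set
\[
 \gamma_k=\Phi_G'(c_k)-\Phi_G'(c_{k-1})+\min\{\log q_k,G\}\ .
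\]
Both $\Phi_G'$ on $[0,1]$ and $(\min\{\log q_k,G\})_k$ are bounded. Therefore \eqref{e:activity} and \eqref{e:weak} justify the identity
\begin{equation}\label{e:FG}
 \cF_G[c(t)]-\cF_G[c(s)]=\frac12\int_s^t\sum_{k,l\geq1}\bigl(j_{l,k}-j_{k,l}\bigr)(\gamma_k-\gamma_l)\dd u\ .
\end{equation}
The truncations are nondecreasing and $1$-Lipschitz, so that
\[
 \gamma_k-\gamma_l\leq\log_+\frac{c_k}{c_{k-1}}+\log_+\frac{c_{l-1}}{c_l}+\log_+\frac{q_k}{q_l}\ .
\]
With $\log_+x\leq x$, \eqref{DBC} and \eqref{K1}, this gives
\begin{align*}
 j_{l,k}(\gamma_k-\gamma_l)&\leq K(l,k-1)\bigl(c_lc_k+c_{l-1}c_{k-1}\bigr)+K(k,l-1)\,c_lc_{k-1}\\
 &\leq C_K\,kl\,(c_k+c_{k-1})(c_l+c_{l-1})\ .
\end{align*}
The same bound holds with $k$ and $l$ exchanged. Hence the summands in \eqref{e:FG} have an integrable upper bound independent of $G$. Since $\gamma_k\to\log r_k$, Fatou's lemma and \eqref{e:r} yield \eqref{e:FED}.

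(2) This is the truncation argument of~\cite[Proposition~3.4]{S20}. Let $c^N$ solve the finite system in which only the fluxes $j_{k,l}$ with $k,l\leq N$ are kept, with initial datum $(\bar c_k)_{k\leq N}$. It satisfies \eqref{e:FED} with equality, the sum in $\cD$ being restricted to $k,l\leq N$. By the proof of~\cite[Theorem~2.4]{S20}, under \eqref{K1} a subsequence converges componentwise to a solution $c$. The norms converge as well, so $c^N(t)\to c(t)$ in $\cX$ for every $t$. Moreover, $\cF[c^N(0)]\to\cF[\bar c]$. Lower semicontinuity of $\cF$ and Fatou's lemma give \eqref{e:FED} for $s=0$. If $\cF$ is continuous, the same argument applies to every $s$.
\end{proof}

\section{Convergence to equilibrium}\label{s:conv}

\subsection{The Lyapunov function and limit points}

For a dissipative solution $c$, let $\Omega(c)$ be the nonempty compact set of weak$^*$ limit points of $c(t)$ as $t\to\infty$. The lower bound on $\cF$ implies $\int_0^\infty\cD[c(t)]\dd t<\infty$.

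\begin{lem}[Limit points]\label{l:limit}
Let $c$ be a dissipative solution. Every element of $\Omega(c)$ is an equilibrium $\omega(\phi)$ of mass at most $\varrho$. Moreover, $\liminf_{t\to\infty}c_0(t)>0$, the number $\phi^*=\limsup_{t\to\infty}r_1(t)$ is finite, and $\omega(\phi^*)\in\Omega(c)$.
\end{lem}

\begin{proof}
For fixed $k,l$, the function $t\mapsto(\sqrt{j_{k,l}}-\sqrt{j_{l,k}})^2$ is uniformly continuous. It is integrable because $(a-b)\log(a/b)\geq4(\sqrt a-\sqrt b)^2$, and so it tends to zero. Hence any $d\in\Omega(c)\subset\cB^\varrho$ satisfies $j_{k,l}[d]=j_{l,k}[d]$ for all $k,l$.

Let $m$ be the smallest index with $d_m>0$. If $m\geq1$, then
\[
 K(m,m)\,d_m^2=K(m+1,m-1)\,d_{m+1}d_{m-1}=0\ ,
\]
which is absurd. Thus $d_0>0$, and the choice $l=1$ gives $d=\omega(d_1/d_0)$. The remaining claims follow from weak$^*$ compactness.
\end{proof}

The next statement uses the weak$^*$ continuous free energy of~\cite{BCP86}. It extends~\cite[Theorem~3.10]{S20} to linear growth and does not need \eqref{Kd}.

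\begin{prop}[Weak$^*$ convergence]\label{p:weak}
Suppose $Q_k^{1/k}\to\phi_c^{-1}$ with $\phi_c<\infty$. Then every dissipative solution converges weakly$^*$ to an equilibrium $\omega^{\varrho_\infty}$, and
\[
 \cF[c(t)]\to\cF[\omega^{\varrho_\infty}]+(\varrho-\varrho_\infty)\log\phi_c\ .
\]
\end{prop}

\begin{proof}
Since $\log(\phi_c^kQ_k)=o(k)$, the functional $\tilde\cF[d]=\cF[d]-\log\phi_c\sum_kkd_k$ is weak$^*$ continuous on $\cB^\varrho$. It is nonincreasing along $c$ and hence constant on $\Omega(c)$. For equilibria $\omega(\phi_1)$ and $\omega(\phi_2)$ with masses $\varrho_1<\varrho_2$, a direct computation gives
\[
 \tilde\cF[\omega(\phi_1)]-\tilde\cF[\omega(\phi_2)]
 =\sum_{k\geq0}\omega_k(\phi_1)\log\frac{\omega_k(\phi_1)}{\omega_k(\phi_2)}
 +(\varrho_2-\varrho_1)\log\frac{\phi_c}{\phi_2}>0\ .
\]
So $\Omega(c)$ is a single point by Lemma~\ref{l:limit}. The limit of $\cF$ follows from the continuity of $\tilde\cF$.
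\end{proof}

\subsection{Relative compactness of trajectories}\label{s:compact}

In~\cite{S20}, compactness comes from the maximum principle of Ball and Carr~\cite{BC88}, which requires pointwise control of $A_k/B_k$ for all large $k$. Such control is not available here, and the maximum principle is replaced by an entropy estimate.

Fix $\lambda\in(0,\phi_c)$ and $R>0$, and let $\pi_k=R\lambda^kQ_k$, which is summable. Denote by $\cM_G$ the set of sequences with $0\leq g_0\leq g_1\leq\dots\leq G$. Define
\[
 \cE_R^G[c]=\sup_{g\in\cM_G}\sum_{k\geq0}\Bigl(g_kc_k-\pi_k\bigl(e^{g_k}-1\bigr)\Bigr)
 \qquad\text{and}\qquad \cE_R[c]=\sup_{G>0}\cE_R^G[c]\ .
\]
This is the dual formula for a relative entropy, restricted to monotone test sequences as in isotonic regression~\cite{RWD88}. Maximizing each summand separately over $g_k\geq0$ gives $0\leq\cE_R[c]\leq\sum_kc_k\log_+(c_k/\pi_k)$. By dominated convergence,
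\begin{equation}\label{e:Rinfty}
 \lim_{R\to\infty}\cE_R[c]=0\qquad\text{if }\cF[c]<\infty\ .
\end{equation}
The point of the monotonicity constraint is that $\cE_R$ can grow only through exchanges in which both partners have $r$ above $\lambda$.

\begin{lem}[Growth of the monotone entropy]\label{l:E}
Every solution satisfies, for $0<s\leq t$,
\[
 \cE_R[c(t)]\leq\cE_R[c(s)]+\int_s^t\cI_\lambda[c(u)]\dd u\ ,\qquad\text{where}\quad
 \cI_\lambda[c]=\sum_{k,l:\ r_l>r_k>\lambda}j_{l,k}\log\frac{r_k}{\lambda}\ .
\]
\end{lem}

\begin{proof}
The set $\cM_G$ is compact in the product topology, and the sum defining $\cE_R^G$ is continuous on it. So the supremum is attained. Moreover, $\cE_R^G$ is $G$-Lipschitz with respect to the $\ell^1$-norm, and hence $u\mapsto\cE_R^G[c(u)]$ is Lipschitz.

Let $u>0$ be a point of differentiability and $g$ a maximizer for $c(u)$. The function $v\mapsto\cE_R^G[c(v)]-\sum_kg_kc_k(v)$ has a minimum at $v=u$. Thus, by \eqref{e:weak},
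\begin{equation}\label{e:envelope}
 \frac{\mathrm d}{\mathrm du}\cE_R^G[c(u)]=\sum_{k\geq1}\Delta g_k\,J_{k-1}\ .
\end{equation}
Suppose $\Delta g_k>0$. Then $g$ stays in $\cM_G$ if $g_k$ alone is slightly decreased, and also if $g_{k-1}$ alone is slightly increased. Optimality therefore gives
\[
 c_k\geq\pi_ke^{g_k}\qquad\text{and}\qquad c_{k-1}\leq\pi_{k-1}e^{g_{k-1}}\ .
\]
Dividing these inequalities yields $0<\Delta g_k\leq\log(r_k/\lambda)$. On the other hand, \eqref{e:r} implies $J_{k-1}\leq\sum_{l:\,r_l>r_k}j_{l,k}$. Hence \eqref{e:envelope} is at most $\cI_\lambda[c(u)]$. Integrating and letting $G\to\infty$ proves the claim.
\end{proof}

The following estimate is the only place where \eqref{Kd} enters.

\begin{lem}[Control by the dissipation]\label{l:I}
Suppose \eqref{Kd} holds, and let $c\in\cP^\varrho$ be positive with $r_1<\lambda$. Then
\[
 \cI_\lambda[c]\leq\frac{C_*\,(1+\varrho+\varrho/\lambda)}{c_0\,(1-r_1/\lambda)}\ \cD[c]\ .
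\]
\end{lem}

\begin{proof}
Let $W=\sum_{k:\,r_k>\lambda}K(k,0)\,c_k\log(r_k/\lambda)$. For $r_l>r_k>\lambda$, condition \eqref{Kd} and the identity $K(1,k-1)c_{k-1}=K(k,0)c_k/r_k$ give
\[
 j_{l,k}\log\frac{r_k}{\lambda}\leq C_*\,k\,c_{k-1}\,K(l,0)\,c_l\log\frac{r_l}{\lambda}
 +C_*\,\frac{l\,c_l}{\lambda}\,K(k,0)\,c_k\log\frac{r_k}{\lambda}\ .
\]
Summation yields $\cI_\lambda\leq C_*(1+\varrho+\varrho/\lambda)W$. Keeping in $\cD$ only the pairs $(k,1)$ and $(1,k)$ with $r_k>\lambda$ shows
\[
 \cD[c]\geq\sum_{k:\,r_k>\lambda}K(k,0)\,c_kc_0\Bigl(1-\frac{r_1}{r_k}\Bigr)\log\frac{r_k}{r_1}
 \geq c_0\Bigl(1-\frac{r_1}{\lambda}\Bigr)W\ .\qedhere
\]
\end{proof}

\begin{prop}[Tightness]\label{p:tight}
Suppose \eqref{Kd} holds, and let $c$ be a dissipative solution with $\phi^*<\lambda<\phi_c$. Then every nonnegative nondecreasing sequence $g$ with $\sum_k\lambda^kQ_ke^{g_k}<\infty$ satisfies
\begin{equation}\label{e:tight}
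 \lim_{L\to\infty}\ \limsup_{t\to\infty}\ \sum_{k\geq L}g_kc_k(t)=0\ .
\end{equation}
In particular, every element of $\Omega(c)$ has mass $\varrho$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:limit} and~\ref{l:I}, there is a constant $C$ with $\cI_\lambda[c(t)]\leq C\,\cD[c(t)]$ for all large $t$. Given $\eps>0$, choose first $T>0$ with $\int_T^\infty\cI_\lambda\dd t\leq\eps$, which does not involve $R$. Next, use \eqref{e:Rinfty} to choose $R$ with $\cE_R[c(T)]\leq\eps$. Lemma~\ref{l:E} gives $\cE_R[c(t)]\leq2\eps$ for all $t\geq T$. Testing with $\min\{g_k,G\}\mathbf 1_{k\geq L}$ and letting $G\to\infty$ yields
\[
 \sum_{k\geq L}g_kc_k(t)\leq2\eps+R\sum_{k\geq L}\lambda^kQ_ke^{g_k}\qquad\text{for }t\geq T\ .
\]
This proves \eqref{e:tight}. The last claim follows from the choice $g_k=\delta k$, where $\delta>0$ satisfies $\lambda e^\delta<\phi_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

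Let $\varrho<\varrho_c$. By Lemma~\ref{l:limit}, the equilibrium $\omega(\phi^*)$ has mass at most $\varrho$, so that $\phi^*<\phi_c$. Proposition~\ref{p:tight} implies $\Omega(c)=\{\omega^\varrho\}$. Since no mass is lost, $c(t)\to\omega^\varrho$ strongly.

If $\liminf_kQ_k^{1/k}>0$, the free energy converges by continuity. If $\mu=\inf_kq_k>0$, fix $\lambda\in(\phi^*,\phi_c)$ and consider $g_k=-\eps\log(\mu^kQ_k)$. This sequence is nonnegative and nondecreasing. For small $\eps>0$, the root test gives $\sum_k\lambda^kQ_ke^{g_k}<\infty$. Since $|\log Q_k|\leq g_k/\eps+k|\log\mu|$, the estimate \eqref{e:tight} allows passing to the limit in $\sum_kc_k(t)\log Q_k$. Together with the continuity of $\cS$, this proves (1).

Let $\varrho\geq\varrho_c$, so that $\varrho_c$ and $\phi_c$ are finite. If $\phi^*<\phi_c$, then $\omega(\phi^*)$ has mass less than $\varrho_c$, whereas its mass is $\varrho$ by Proposition~\ref{p:tight}. Hence $\phi^*=\phi_c$ and $\omega^{\varrho_c}\in\Omega(c)$. If $Q_k^{1/k}$ converges, then Proposition~\ref{p:weak} applies with $\varrho_\infty=\varrho_c$. The convergence is strong exactly if the limit has mass $\varrho$. \qed

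\section{Loss of mass below the critical density}\label{s:loss}

\subsection{A class of kernels}

Both examples have the form
\begin{equation}\label{e:class}
 K(k,l)=p_k\,S(k,l)\ ,\qquad S(k,l)=f(k)\,f(l)\,s(k+l)\ ,
\end{equation}
with positive $f$ and $s$, where $p_k$ is nonincreasing with a positive limit, $f(0)=1$ and $f(k)/f(k-1)\to1$. Symmetric product kernels appear in~\cite{BNK03} and, with superlinear growth, in the explosive condensation of~\cite{WE12}. The additional factor $s(k+l)$ keeps the growth of $K$ in check without affecting detailed balance. Indeed,
\[
 q_k=\frac{p_k\,f(k)}{p_1f(1)\,f(k-1)}\ ,\qquad
 \frac{K(k,l-1)}{q_k}=p_1f(1)\,f(k-1)f(l-1)\,s(k+l-1)\ ,
\]
so \eqref{DBC} and (K$_c$) hold. Once \eqref{K1} is checked, Propositions~\ref{p:FED} and~\ref{p:weak} show that every solution has a weak$^*$ limit $\omega^{\varrho_\infty}$.

\begin{lem}\label{l:convex}
Let $K$ be as in \eqref{e:class} and satisfy \eqref{K1}, and let $c$ be a solution.
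\begin{enumerate}
 \item For a nondecreasing sequence $(\theta_k)_{k\geq1}$ in $[0,1]$, the function $G=\sum_kc_k\sum_{i=1}^k\theta_i$ takes values in $[0,\varrho]$ and satisfies
 \begin{align*}
  \dot G\geq{}&\sum_{k,l\geq1}K(k,l)\,c_kc_l\,(\theta_{l+1}-\theta_l)\\
  &+\sum_{1\leq l<k}(p_l-p_k)\,S(k,l)\,c_kc_l\,(\theta_k-\theta_l)-\sum_{k\geq1}K(k,0)\,\theta_kc_k\ .
 \end{align*}
 All terms in the first two sums are nonnegative.
 \item If $\sum_{k\geq L_n}kc_k(T_n)\geq m>0$ for some times $T_n$ and sizes $L_n\to\infty$, then $\varrho_\infty\leq\varrho-m$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:weak}, it holds $\dot G=\sum_{k\geq1,\,l\geq0}K(k,l)c_kc_l(\theta_{l+1}-\theta_k)$. The terms with $l=0$ are bounded below by the last term in (1). For $l\geq1$, write $\theta_{l+1}-\theta_k=(\theta_{l+1}-\theta_l)+(\theta_l-\theta_k)$ and use the symmetry of $S$ in the second part.

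In (2), it holds $T_n\to\infty$, since $c([0,T])$ is compact in $\cX$ for every $T$. For fixed $M$ and large $n$, the mass of $c(T_n)$ in sizes up to $M$ is at most $\varrho-m$. The claim follows by letting first $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:loss}\,(1)}

The kernel \eqref{e:Kalpha} has the form \eqref{e:class} with $p_k=1$, $f(k)=(k+1)^\alpha$ and $s(k)=(k+1)^{-2\alpha}$. It is bounded by $1$, which gives \eqref{K1} and (K$_2$), and (K$_3$) is read off from the formula.

Let $\delta=(\alpha-2)/7$. For $L$ a power of $2$, let $G_L$ be the function from Lemma~\ref{l:convex} with $\theta_k=(1-L/k)_+$. Set
\[
 Z_L=\sum_{L\leq k\leq L^{1+\delta}}kc_k\ .
\]
Consider a dyadic block $[M,2M)$ with $L\leq M\leq L^{1+\delta}$, carrying mass $m_M$. For $k,l$ in this block, it holds $K(k,l)\geq16^{-\alpha}$ and $\theta_{l+1}-\theta_l\geq L/(4M^2)$. The block therefore contributes at least $16^{-\alpha-1}LM^{-4}m_M^2$ to the first sum in Lemma~\ref{l:convex}. There are $O(L^\delta)$ such blocks, and $K(k,0)\leq k^{-\alpha}$. By the Cauchy--Schwarz inequality, there is $\kappa=\kappa(\alpha)>0$ with
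\begin{equation}\label{e:GL}
 \dot G_L\geq\kappa L^{-3-5\delta}Z_L^2-\varrho L^{-3-7\delta}\ .
\end{equation}
Given $T\geq0$, integrate \eqref{e:GL} over $[T,T+L^{3+6\delta}]$ and use $0\leq G_L\leq\varrho$. This yields a time $T'$ in that interval with
\[
 Z_L(T')\leq(2\varrho/\kappa)^{1/2}L^{-\delta/2}\qquad\text{and}\qquad G_L(T')\geq G_L(T)-\varrho L^{-\delta}\ .
\]
The sequences $\theta_i$ belonging to $L$ and to $2L$ agree for $i\leq L$ and differ by at most $L/i$ for $i>L$. Since $L\log(k/L)\leq\sqrt{kL}$, it follows that
\[
 G_L-G_{2L}\leq\sum_{k>L}\sqrt{kL}\,c_k\leq Z_L+\varrho L^{-\delta/2}\ .
\]
Altogether, $G_{2L}(T')\geq G_L(T)-CL^{-\delta/2}$ with $C=C(\alpha,\varrho)$.

Iterate this from $T_0=0$ along $L_n=2^nL_0$, with $L_0$ so large that $C\sum_nL_n^{-\delta/2}\leq\eta/2$. This gives times $T_n$ with $G_{L_n}(T_n)\geq G_{L_0}(0)-\eta/2$. For the given initial datum, $G_{L_0}(0)\to\varrho$ as $x\to\infty$. Since $G_L\leq\sum_{k\geq L}kc_k$, Lemma~\ref{l:convex}\,(2) yields $\varrho_\infty\leq\eta$ for large $x$. \qed

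\subsection{Proof of Theorem~\ref{t:loss}\,(2)}

The idea is to place small seeds on a sequence of widely separated scales. The seed on each scale absorbs the mass from the previous scale before that mass can evaporate.

\medskip\noindent\textbf{Step 1: The kernel.}
Replacing $\Psi(k)$ by $\inf_{i\geq k}\Psi(i)$, assume that $\Psi$ is nondecreasing. Let $\tau_0=\tau_1=0$ and
\[
 \tau_{k+1}=\min\Bigl\{\tau_k+\frac{e^{-2\tau_k^2}}{4(k+1)}\ ,\ \frac1{10}\log\Psi(k+1)\Bigr\}\qquad\text{for }k\geq1\ .
\]
This sequence is nondecreasing, its increments are at most $1/8$ and tend to zero, and $\tau_{2k}\leq\tau_k+1/4$. It is unbounded, because $\Psi\to\infty$ and the harmonic series diverges. Define $K$ by \eqref{e:class} with
\[
 p_k=1+\frac1{1+\lfloor\tau_k\rfloor}\ ,\qquad f(k)=(k+1)\,e^{10\tau_k}\ ,\qquad s(k)=e^{-\tau_k^2}\ .
\]
Condition \eqref{K1} holds since $e^{20\tau-\tau^2}$ is bounded. The bound \eqref{e:KPsi} holds since $p$ and $s$ are nonincreasing and $e^{10\tau_k}\leq\Psi(k)$. Moreover, $K(k,0)\leq4k\beta(\tau_k)$, where $\beta(\tau)=e^{10\tau-\tau^2}$ is decreasing for $\tau\geq5$.

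\medskip\noindent\textbf{Step 2: Differential inequalities.}
Below, $n\geq10$, and $C$ denotes constants depending only on $\varrho$. Fix an $8$-Lipschitz function $\chi:\R\to[0,1]$ which vanishes outside $(0,\frac12)$ and equals $1$ on $[\frac18,\frac38]$. Set
\[
 \theta^n_k=\min\{1,(\tau_k-n+1)_+\}\ ,\qquad\chi^n_k=\chi(\tau_k-n)\ ,\qquad\delta_n=e^{-2(n-2)^2}\ .
\]
By the definition of $\tau$,
\begin{equation}\label{e:slow}
 (k+1)\,|\theta^n_{k+1}-\theta^n_k|\leq\delta_n\qquad\text{and}\qquad(k+1)\,|\chi^n_{k+1}-\chi^n_k|\leq2\delta_n\ .
\end{equation}
Let $G_n$ be the function from Lemma~\ref{l:convex} for $\theta^n$, and let $Y_n=\sum_kk\chi_k^nc_k$. Summation by parts and \eqref{e:slow} give
\begin{equation}\label{e:Gcomp}
 G_n\leq\sum_{k\geq1}k\,\theta^n_kc_k\leq G_n+\varrho\delta_n\ .
\end{equation}

In the second sum of Lemma~\ref{l:convex}, keep only the pairs with $n<\tau_k<n+\frac12$ and $n-2<\tau_l<n$. These ranges contain the supports of $\chi^n$ and of $\theta^{n-1}-\theta^n\geq0$, respectively. For such pairs,
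\[
 \theta^n_k-\theta^n_l\geq\theta^{n-1}_l-\theta^n_l\ ,\qquad
 (p_l-p_k)\,S(k,l)\geq\Gamma_n\,kl\ ,\qquad
 \Gamma_n=\frac{e^{20n-20-(n+3/4)^2}}{n(n+1)}\ .
\]
Together with \eqref{e:Gcomp}, this yields
\begin{equation}\label{e:Gn}
 \dot G_n\geq\Gamma_nY_n\,\bigl(G_{n-1}-G_n-\varrho\delta_n\bigr)_+-4\varrho\,\beta(n-1)\ .
\end{equation}

By \eqref{e:slow}, both increments of the sequence $(k\chi_k^n)_k$ adjacent to $k$ differ from $\chi_k^n$ by at most $2\delta_n$. Hence \eqref{e:weak} and \eqref{e:activity} give $\dot Y_n\geq\sum_k\chi_k^n(A_k-B_k)c_k-C\delta_n$, where
\[
 A_k-B_k=\sum_{l\geq1}(p_l-p_k)\,S(k,l)\,c_l-K(k,0)\,c_0\ .
\]
If $\chi_k^n>0$, then $p_l<p_k$ only for $\tau_l\geq n+1$. In that case, $p_k-p_l\leq1$ and $S(k,l)\leq4kl\,e^{10n+5}\beta(n+1)$. Consequently,
\begin{equation}\label{e:Yn}
 \dot Y_n\geq-\eps_nY_n-C\delta_n\qquad\text{with}\quad\eps_n=Ce^{18n-n^2}\ .
\end{equation}

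\medskip\noindent\textbf{Step 3: The initial datum.}
Choose $x_n\in\N$ with $\tau_{x_n}-n\in[\frac18,\frac38]$. Let $N\geq10$ be large, in particular such that $x_N\geq\varrho$. For $n\geq N$, set
\[
 \mu_n=\frac{\varrho N}{n(n+1)}\ ,\qquad\bar c_{x_n}=\frac{\mu_n}{x_n}\ .
\]
Put the remaining probability at size $0$. Then $\bar c\in\cP^\varrho$. Any solution starting from $\bar c$ satisfies $Y_n(0)=\mu_n$ and, by \eqref{e:Gcomp}, $G_N(0)\geq\varrho-\varrho\delta_N$.

Define $T_N=0$, and for $n>N$
\[
 t_n=\frac{2n}{\Gamma_n\mu_n}\ ,\qquad T_n=T_{n-1}+t_n\leq Cn^6e^{n^2-37n/2}\ .
\]
Both $\eps_nT_n\leq Cn^6e^{-n/2}$ and $\delta_nT_n/\mu_n$ tend to zero as $n\to\infty$, uniformly in $N$. Thus, if $N$ is large, \eqref{e:Yn} implies
\begin{equation}\label{e:seed}
 Y_n(t)\geq\mu_n/2\qquad\text{for all }n>N\text{ and }t\in[0,T_n]\ .
\end{equation}

\medskip\noindent\textbf{Step 4: Transfer of the mass.}
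Let $n>N$ and $e_n=4\varrho\,\beta(n-2)\,t_n\leq Cn^6e^{-9n/2}$. On $[T_{n-1},T_n]$, the estimate \eqref{e:Gn} for the index $n-1$ gives $G_{n-1}\geq G_{n-1}(T_{n-1})-e_n$. With $m=G_{n-1}(T_{n-1})-e_n-\varrho\delta_n\leq\varrho$, the estimates \eqref{e:Gn} and \eqref{e:seed} then yield on this interval
\[
 \dot G_n\geq\frac n{t_n}\,(m-G_n)-\frac{e_n}{t_n}\ .
\]
Since $G_n(T_{n-1})\geq0$, integration gives
\[
 G_n(T_n)\geq m\,(1-e^{-n})-e_n\geq G_{n-1}(T_{n-1})-2e_n-\varrho\delta_n-\varrho e^{-n}\ .
\]
The error terms have summable bounds independent of $N$. For $N$ large enough, it follows that $G_n(T_n)\geq\varrho-\eta$ for all $n\geq N$. As $G_n$ is at most the mass in the sizes $k$ with $\tau_k>n-1$, Lemma~\ref{l:convex}\,(2) gives $\varrho_\infty\leq\eta$. \qed

\end{document}
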